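\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\epf}{\hfill$\Box$\bigskip}

\begin{document}
\title{Minimizers of the renormalized volume functionals in conformal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the analogue of Aubin's theorem for the functionals $\int v^{(2k)}$ of Chang and Fang. On every closed $k$-admissible manifold of dimension $n\ge 2k+4$, the infimum over the admissible cone is smaller than that of the sphere unless the manifold is conformally round, and it is attained in the closed cone. The minimizer is H\"older continuous and solves a free boundary form of the equation $v^{(2k)}={\rm constant}$. For the total $\sigma_k$-curvature we prove the corresponding theorem for all $n>2k$. Conformal flatness is not assumed.
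\end{abstract}

\section{Introduction}

This article studies the minimization problem of Yamabe for a class of fully nonlinear functionals. Let $(M^n,g)$ be a closed connected Riemannian manifold. Its curvature tensor is determined by the Weyl tensor $W$, which is conformally invariant, and by the Schouten tensor
$$
P=\frac1{n-2}\Big(Ric-\frac{R}{2(n-1)}g\Big).
$$
Let $\sigma_k(g)$ be the $k$-th elementary symmetric function of the eigenvalues of $g^{-1}P$, and let $\Gamma_k$ be the cone of symmetric matrices with $\sigma_1,\dots,\sigma_k>0$. For $2k<n$, Viaclovsky [V00] considered the functional
$$
F_k(g)=\Vol(g)^{-\frac{n-2k}n}\int_M\sigma_k(g)\,dv_g .
$$
The following is known about its restriction to the metrics with $P\in\Gamma_k$ in a conformal class.

\vskip .1in (i) For $k=1$ the infimum is attained, by the work of Yamabe, Trudinger, Aubin and Schoen; see [LP87]. Aubin's part is the case in which $n\ge6$ and $W\not\equiv0$.

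\vskip .1in (ii) For $k=2$ it is attained. This is due to Ge and Wang [GeW06] when $n>8$ and $W\not\equiv0$, and to Sheng, Trudinger and Wang [STW07] in general.

\vskip .1in (iii) For $k\ge3$ it is attained when $M$ is locally conformally flat [GW03, GW04]; see also [LL03] and, for a larger cone, [GWW26].
\vskip .1in

When $k\ge3$ and $W\not\equiv0$, the equation $\sigma_k={\rm constant}$ is not variational [BG08]. Chen, Gao and Wu [CGW26] have recently solved it in dimensions $n\le N(k)$, where $N(3)=26$, by proving that its solution set is compact. They also show that compactness fails in all higher dimensions.

Chang and Fang [CF08] found a variational substitute for $\sigma_k$. Let $r^{-2}(dr^2+g_r)$ be the formal Poincar\'e--Einstein metric of Fefferman and Graham [FG12] with boundary metric $g$. Expand
$$
\Big(\frac{\det g_r}{\det g}\Big)^{1/2}\sim\sum_k v^{(2k)}(g)\,r^{2k},\qquad v_k:=(-2)^kv^{(2k)} .
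$$
Then $v_k=\sigma_k$ when $k\le2$ or $g$ is locally conformally flat. By [CF08], the critical points in a conformal class of
$$
\cF_k(g)=\Vol(g)^{-\frac{n-2k}n}\int_Mv_k(g)\,dv_g
$$
are the metrics with constant $v_k$, on every manifold. Chang and Fang asked when this equation can be solved. Graham [G09] showed that it is of second order in the conformal factor. Later work concerns the second variation at Einstein metrics [CFG12], perturbative existence [GMS18], and convexity when $n=2k$ [GS16].

In this article we minimize $\cF_k$ and $F_k$ with no assumption on the Weyl tensor. Throughout, $3\le k<n/2$. We write $\omega_n$ for the volume of the unit sphere, and
$$
c_k=2^{-k}\binom nk,\qquad S=c_k\,\omega_n^{2k/n}.
$$
Thus $S$ is the value of both functionals at the round metric.

\begin{definition}
A smooth metric is admissible if $g^{-1}P_g\in\Gamma_k$ everywhere. Given an admissible $g_0$, let $\cA$ be the set of smooth $u$ for which $g_u=e^{-2u}g_0$ is admissible. Let $\bar\cA$ be the closure of $\cA$ in $C^0(M)$.
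\end{definition}

We shall see that $\cF_k$ and $F_k$ extend continuously to $\bar\cA$. Our main result is the following.

\begin{theorem}\label{main}
Let $g_0$ be admissible, let $n\ge2k+4$, and put $Y=\inf_{\cA}\cF_k$.

(a) We have $-\infty<Y\le S$, and $Y=S$ only if $(M,g_0)$ is conformally the round sphere.

(b) The infimum is attained by a H\"older continuous $u\in\bar\cA$, which we normalize by $\Vol(g_u)=1$.

(c) This $u$ has a second order Taylor expansion at almost every point. Almost everywhere, $g_u^{-1}P_{g_u}\in\bar\Gamma_k$ and
\begin{equation}\label{fb}
\sigma_k(g_u)\,\big(v_k(g_u)-Y\big)=0 .
\end{equation}
\end{theorem}

For $k=1$ the condition $n\ge2k+4$ would be Aubin's $n\ge6$. For Viaclovsky's functional no such condition is needed. Let $T_l=\sigma_lg-\sigma_{l-1}P+\dots+(-1)^lP^l$ be the Newton tensors, and put
$$
\sigma_k^\sharp=\sigma_k-\frac1{n-2k}\nabla_i\nabla_jT_{k-1}^{ij}.
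$$

\begin{theorem}\label{sigma}
For every $n>2k$, Theorem~\ref{main} holds with $F_k$ in place of $\cF_k$ and $\sigma_k^\sharp$ in place of $v_k$.
\end{theorem}

\begin{remark}
{\rm These results fall short of a classical solution of $v_k={\rm constant}$. The minimizer may touch the boundary of the cone, and we prove nothing about the size of the set where it does. The equation need not be elliptic on all of $\Gamma_k$. For example,
$$
v_3=\sigma_3+\frac1{3(n-4)}P^{ij}B_{ij},
$$
where $B$ is the Bach tensor. The linearization has principal part $T_2+B/(3(n-4))$, and $B$ is trace-free. For this reason the flows and second derivative estimates behind (ii) and (iii) are not available.}
\end{remark}

Both theorems rest on a single criterion. With derivatives and norms taken in $g_0$, the Schouten tensor of $g_u$ is
$$
A[u]=\nabla^2u+du\otimes du-\tfrac12|du|^2g_0+P_{g_0}.
$$
Put
$$
s_l=\sigma_l(g_0^{-1}A[u]),\qquad \cR[u]=\sum_{l=0}^{k-1}s_l\,(1+|du|)^{2(k-1-l)} .
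$$

\begin{definition}
A scalar curvature invariant $I$ is a variational extension of $\sigma_k$ if it has the following two properties.

(I1) $\frac d{dt}\int_MI(g_u)\,dv_{g_u}=-(n-2k)\int_MI(g_u)\,\dot u\,dv_{g_u}$ along every smooth path $u=u_t$.

(I2) $e^{-2ku}I(g_u)$ is a smooth function of $x$, $du$ and $\nabla^2u$, and $|e^{-2ku}I(g_u)-s_k|\le C\cR[u]$ for $u\in\cA$.
\end{definition}

\begin{theorem}\label{crit}
Let $I$ be a variational extension of $\sigma_k$. Let $Y$ be the infimum of $\int_MI(g_u)\,dv_{g_u}$ over the $u\in\cA$ of volume one. Then $Y>-\infty$. If $Y<S$, then (b) and (c) of Theorem~\ref{main} hold for $I$.
\end{theorem}

In Section 2 we prove Theorem~\ref{crit}. Compactness comes from comparing each bubble with a smooth admissible metric lying below it. Regularity comes from minimizing first among Lipschitz functions. In Section 3 we compute the second variation of $\cF_k$ transverse to the round conformal class, for all $k$, and deduce Theorem~\ref{main}. In Section 4 we prove Theorem~\ref{sigma}.

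\section{Proof of Theorem~\ref{crit}}

We write
$$
\beta=n-2k,\quad d\mu=e^{-\beta u}dv_{g_0},\quad V(u)=\Vol(g_u),\quad E(u)=\int_MI(g_u)\,dv_{g_u},
$$
so that $\sigma_k(g_u)\,dv_{g_u}=s_k\,d\mu$. For $\rho\ge1$ put
$$
N_\rho[u]=\sum_{l=0}^ks_l\,(|du|+\rho)^{2(k-l)}.
$$
Then $\cR\le\rho^{-2}N_\rho$. We first recall some algebra. The cone $\Gamma_k$ is convex, and $\sigma_l(A+B)\ge\sigma_l(A)$ for $A,B\in\bar\Gamma_k$ and $l\le k$.

\begin{lemma}\label{alg}
Let $A\in\Gamma_k$ and $l\le k-1$.

(a) Every product of $l$ eigenvalues with distinct indices is at most $C\sigma_l$ in absolute value. The same holds for every $l\times l$ minor.

(b) $0<(k-l)\,T_l\le\frac kn(n-l)\,\sigma_l\,{\rm Id}$.

(c) If $\kappa\ge0$ and $A-\kappa\,{\rm Id}\in\bar\Gamma_k$, then $\sigma_k\ge c\,\kappa^{k-l}\sigma_l$.

(d) $Q(\xi):=\frac12|\xi|^2{\rm Id}-\xi\otimes\xi$ lies in $\Gamma_k$ for $\xi\ne0$.
\end{lemma}

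\pf Part (a) and the positivity of $T_l$ are standard; see [LT94]. For (b) we may assume $l\ge1$. Delete an eigenvalue $\lambda_i$, and let $\sigma_j'$ be the symmetric functions of the others. Since $\sigma_k>0$, Newton's inequalities give
$$
\lambda_i>-\frac{\sigma_k'}{\sigma'_{k-1}}\ge-\frac{(n-k)l}{k(n-l)}\,\frac{\sigma_l'}{\sigma_{l-1}'}.
$$
Insert this in $\sigma_l=\sigma_l'+\lambda_i\sigma'_{l-1}$, and recall that $\sigma_l'$ is the $i$-th eigenvalue of $T_l$. For (c), expand in powers of $\kappa$. Part (d) is equivalent to $2k<n$. \epf

Let $\varphi$ be convex with $0\le\varphi'\le1$, and put $\xi=du-d\psi$. Then
\begin{equation}\label{conv}
A[\psi+\varphi(u-\psi)]=\varphi'A[u]+(1-\varphi')A[\psi]+\varphi'(1-\varphi')Q(\xi)+\varphi''\xi\otimes\xi .
\end{equation}
So $\cA$ is convex and is closed under regularized maxima. If $|d\psi|^2+|\nabla^2\psi|\le C\rho^2$ and $\varphi''\le C$, we expand (\ref{conv}) in minors of $A[u]$ and get
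\begin{equation}\label{dom}
|N_\rho[\psi+\varphi(u-\psi)]|\le CN_\rho[u].
\end{equation}

The next lemma adapts the integrations by parts of Gonz\'alez [Go05] to a curved background.

\begin{lemma}\label{cacc}
Let $u\in\cA$. Let $\Theta>0$ and $\rho\ge1$ be smooth functions with $|d\Theta|\le C_0\Theta\rho$ and $|d\rho|\le C_0\rho(|du|+\rho)$. Then, with $C$ depending only on $g_0$ and $C_0$,
$$
\int_M\Theta N_\rho\,d\mu\le C\int_M\Theta\,(s_k+\rho^{2k})\,d\mu .
$$
\end{lemma}

\pf The Cotton tensor of $g=g_u$ is that of $g_0$ plus a contraction of $W$ with $du$. The divergence $\dv_gT_l(g)$ is linear in the Cotton tensor and in the minors of $P_g$ of order $l-1$. Now
$$
P_g=\nabla_g^2u-du\otimes du+\tfrac12|du|_g^2g+P_{g_0}.
$$
We contract this with $T_l(g)$ and express the result in $g_0$. Writing $T_l=T_l(A[u])$ and $s_{-1}=0$, we find for $l\le k-1$
\begin{align}
\dv(T_l\nabla u)={}&(l+1)s_{l+1}+(n-2l-1)T_l(du,du)-\frac{n-l}2s_l|du|^2\nonumber\\
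&+O\big(s_l+s_{l-1}(1+|du|)^2\big).\label{div}
\end{align}
Let $j=k-1-l$. We have $\nabla|du|^2=2A\nabla u-|du|^2\nabla u+O(|du|)$. If $j\ge1$, we also have $T_lA=s_{l+1}g_0-T_{l+1}\le s_{l+1}g_0$. Hence
\begin{align*}
&e^{\beta u}\dv\big(e^{-\beta u}|du|^{2j}T_l\nabla u\big)\\
&\qquad\le|du|^{2j}\Big(Cs_{l+1}+(k-l)T_l(du,du)-\frac{n-l}2s_l|du|^2\Big)+C\cR\\
&\qquad\le Cs_{l+1}|du|^{2j}-c\,s_l|du|^{2j+2}+C\cR .
\end{align*}
The last step uses Lemma~\ref{alg}(b) and $k/n<1/2$. Put
$$
X_l=\int\Theta s_l|du|^{2(k-l)}d\mu,\qquad J_l=\int\Theta s_l\rho^{2(k-l)}d\mu,\qquad X=\sum_{l<k}X_l.
$$
Integrating against $\Theta\,d\mu$ and using Young's inequality, we get
$$
X_l\le CX_{l+1}+\epsilon X+C_\epsilon\sum_{i<k}J_i\qquad(0\le l<k).
$$
Next we integrate (\ref{div}), with $l-1$ in place of $l$, against $\Theta\rho^{2(k-l)}d\mu$. This gives
$$
J_l\le C\int\Theta(s_{l-1}+s_{l-2})\rho^{2(k-l)}(|du|+\rho)^2d\mu\le\epsilon X+C_\epsilon\sum_{i<l}J_i
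$$
for $1\le l<k$. By induction $J_l\le\epsilon X+C_\epsilon J_0$ for every $\epsilon>0$. It follows that $X\le C(X_k+J_0)$. \epf

We draw four consequences. First take $\Theta=1$ and $\rho=\rho_0+e^{-u}$, with $\rho_0$ a large constant. By (I2) we may replace $\int s_k\,d\mu$ by $E(u)$, and we get
\begin{equation}\label{coer}
\int_MN_{\rho_0+e^{-u}}\,d\mu\le C\big(E(u)+CV(u)+CV(u)^{\beta/n}\big).
\end{equation}
In particular $Y>-\infty$.

Second, let $0\le\zeta\le1$ be a cutoff with $|d\zeta|\le C/r$, where $r\le1$. Take $\Theta=(\zeta+\epsilon)^{2k}$ and $\rho=2/(r(\zeta+\epsilon))$, and let $\epsilon\to0$. If $\zeta$ is supported in a set $D$ of diameter at most $Cr$, H\"older's inequality gives
\begin{equation}\label{loc}
\int_{\{\zeta=1\}}N_{1/r}\,d\mu\le C\int_Ds_k\,d\mu+C\Vol(D,g_u)^{\beta/n}.
\end{equation}

Third, let $|u|\le B$. By (I1) and (\ref{coer}), $|\frac d{dt}E(tu)|\le C_B(E(tu)+C_B)$. So $E(u)$ and $\int N_1\,d\mu$ are bounded in terms of $B$. By (I1) again, $E$ is Lipschitz for the $C^0$ norm on bounded subsets of $\cA$. It therefore extends continuously to $\bar\cA$.

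Finally, let $u\in\cA$, and let $\psi$ be smooth and admissible on a closed ball, with $\psi<u$ on its boundary. Then $\max(u,\psi)$, extended by $u$, lies in $\bar\cA$. With $u_t=(1-t)u+t\psi$,
\begin{equation}\label{max}
E(u)-E(\max(u,\psi))=\beta\int_0^1\!\!\int_{\{\psi>u\}}(\psi-u)\,I(g_{u_t})\,dv_{g_{u_t}}\,dt .
\end{equation}
Indeed, we regularize the maximum on $\{|u-\psi|<\epsilon\}$ and apply (I1); this set contributes $O(\epsilon)$. By approximation, $\max(u,\psi)\in\bar\cA$ also when $u\in\bar\cA$.

We now bound the energy of a bubble from below. We use the sharp Sobolev inequality of Guan and Wang [GW04], which states that $F_k\ge S$ for the admissible metrics conformal to the round sphere.

\begin{lemma}\label{bubble}
Let $u_\nu\in\cA$ have bounded $V$ and $E$. Let $x_\nu\in M$ and $\lambda_\nu\to0$. In the coordinates $y\mapsto\exp_{x_\nu}(\lambda_\nu y)$ put $w_\nu=e^{u_\nu}/\lambda_\nu$. Suppose that $w_\nu^{-(n-2)/2}$ converges weakly in $H^1_{loc}(\R^n)$ to $w^{-(n-2)/2}\not\equiv0$.

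Then $w_\nu$ is locally bounded. Moreover, after passing to a subsequence, for every finite $Z\subset\R^n$ and $\epsilon>0$ there is a compact $K\subset\R^n\setminus Z$ with
$$
\liminf_{\nu\to\infty}\int_K\sigma_k(g_{u_\nu})\,dv_{g_{u_\nu}}\ge S\Big(\int_{\R^n}w^{-n}dy\Big)^{\beta/n}-\epsilon .
$$
\end{lemma}

\pf We use the backgrounds $\lambda_\nu^{-2}g_0$, which converge to the flat metric. The function $w_\nu^{-(n-2)/2}$ is a supersolution of the conformal Laplacian. By the weak Harnack inequality $w_\nu$ is locally bounded, and so $w_\nu\to w$ in $L^1_{loc}$. The limit $w^{-(n-2)/2}$ is superharmonic, hence $w\le C(1+|y|^2)$.

On a background $g$, the metric $w^{-2}g$ has Schouten tensor $w^{-1}(\nabla^2w+wP_g-2|d\sqrt w|^2g)$. This lies in $\bar\Gamma_k$ exactly when
\begin{equation}\label{weak}
\int w\,(\nabla_i\nabla_jB^{ij}+B^{ij}P_{ij})\,dv_g\ge2\int\tr B\;|d\sqrt w|^2dv_g
\end{equation}
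for every smooth compactly supported field $B$ with values in the dual cone of $\Gamma_k$. The right side is convex and lower semicontinuous in $w$. So the limit $w$ satisfies (\ref{weak}) on $\R^n$.

The bounded function $2w/(1+|y|^2)$ then satisfies (\ref{weak}) on the punctured round sphere. Cutting off $B$ near the puncture shows that it does so on the whole sphere. Average it over rotations near the identity, with a smooth conjugation invariant weight. The result is smooth and satisfies (\ref{weak}). By the sub-mean value inequality, averaging lowers the function by at most a uniform $o(1)$. Now add a small positive constant. We obtain a smooth admissible metric $\bar g=\bar w^{-2}dy^2$ on $S^n$ such that $\bar w-w$ is locally bounded below by a positive constant. By Fatou's lemma and [GW04] we may arrange that
$$
\int_{S^n}\sigma_k(\bar g)\,dv_{\bar g}\ge S\Big(\int w^{-n}dy\Big)^{\beta/n}-\frac\epsilon2 .
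$$

For small $r$ choose a standard cutoff $\zeta$ as follows. It vanishes within distance $r$ of $Z$ and for $|y|\ge2/r$. It equals $1$ where ${\rm dist}(y,Z)\ge2r$ and $|y|\le1/r$. Let $K$ be its support. Locally $\Delta w_\nu\ge-C$, so the mean value inequality gives $w_\nu<\bar w$ on $K$ for large $\nu$. Also $\bar w$ is admissible on $K$ for the background $\lambda_\nu^{-2}g_0$.

Put $u_t=(1-t)\log w_\nu+t\log\bar w$, so that $\dot u>0$ on $K$. In the corresponding metrics,
\begin{equation}\label{lin}
\frac d{dt}(\sigma_k\,dv)=(T_{k-1}^{ij}\nabla_i\nabla_j\dot u-\beta\sigma_k\dot u)\,dv,
\end{equation}
and therefore
$$
\frac d{dt}\int\zeta\sigma_k\,dv\le-\int\big\langle T_{k-1}\nabla\zeta+\zeta\dv T_{k-1},\nabla\dot u\big\rangle\,dv .
$$
We estimate the right side in terms of $u_0$, using (\ref{dom}) and $e^{-\beta u_t}\le e^{-\beta u_0}$. The second term is $O(\lambda_\nu^2)$, because the Weyl and Cotton tensors of the background are.

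The first term is supported on finitely many annuli. We have $|d\log\bar w|^2+|\nabla^2\log\bar w|\le C(1+|y|)^{-2}$. So by (\ref{loc}) this term is at most
$$
C\sum_D\Big(\int_D\sigma_k(g_{u_\nu})\,dv_{g_{u_\nu}}+\Vol(D,g_{u_\nu})^{\beta/n}\Big),
$$
where $D$ runs over the doubled annuli and $C$ does not depend on $r$. Along a subsequence the two measures appearing here converge weakly to finite measures on $\R^n$. The limiting masses of the annuli tend to zero with $r$. We integrate in $t$, let $\nu\to\infty$, and then take $r$ small. \epf

\begin{lemma}\label{compact}
Assume $Y<S$. If $u_\nu\in\cA$, $V(u_\nu)=1$ and $E(u_\nu)\to Y$, then a subsequence of $e^{-nu_\nu}$ converges in $L^1(M)$.
\end{lemma}

\pf By (\ref{coer}), $U_\nu=e^{-(n-2)u_\nu/2}$ is bounded in $H^1$. We apply the profile decomposition of Solimini [So95] and G\'erard [Ge98] in finitely many charts. After passing to a subsequence, it gives a weak limit $U^0$ and at most countably many sequences $(x^j_\nu,\lambda^j_\nu)$ with $\lambda_\nu^j\to0$. The corresponding rescalings of $U_\nu$ have nonzero weak limits $U^j$. For $i\ne j$,
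$$
\frac{\lambda^i_\nu}{\lambda^j_\nu}+\frac{\lambda^j_\nu}{\lambda^i_\nu}+\frac{d(x^i_\nu,x^j_\nu)^2}{\lambda^i_\nu\lambda^j_\nu}\to\infty .
$$
Finally, the numbers $V_j=\int(U^j)^{2n/(n-2)}$, $j\ge0$, have sum $1$.

Apply Lemma~\ref{bubble} to finitely many profiles. For each one, let $Z$ consist of the limiting positions of the smaller ones. The compact sets obtained are disjoint in $M$ for large $\nu$, and $u_\nu\to-\infty$ uniformly on them. Hence, for every $L$,
$$
\liminf_{\nu\to\infty}\int_{\{u_\nu<-L\}}s_k\,d\mu\ge S\sum_{j\ge1}V_j^{\beta/n}\ge S(1-V_0)^{\beta/n}.
$$

Let $\varphi_L$ be convex, equal to the identity on $[-L,\infty)$ and constant on $(-\infty,-L-1]$, with $\varphi_L''\le C$. By (\ref{coer}), $\int_{\{u_\nu<-L\}}\cR\,d\mu\le Ce^{-2L}$. So (I2) and (\ref{dom}) give
\begin{align*}
E(u_\nu)\ge{}&E(\varphi_L(u_\nu))+\int_{\{u_\nu<-L\}}s_k\,d\mu\\
&-C\int_{\{-L-1\le u_\nu<-L\}}N_1\,d\mu-Ce^{-2L}.
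\end{align*}
We may assume that the last integral converges for each positive integer $L$. The limits have a finite sum. Also $E(\varphi_L(u_\nu))\ge YV(\varphi_L(u_\nu))^{\beta/n}$. Letting $\nu\to\infty$ and then $L\to\infty$, we find
$$
Y(1-V_0^{\beta/n})\ge S(1-V_0)^{\beta/n}.
$$
Now $0\le1-V_0^{\beta/n}\le(1-V_0)^{\beta/n}$ and $\max(Y,0)<S$. Hence $V_0=1$, and $U_\nu\to U^0$ in $L^{2n/(n-2)}$. \epf

We turn to regularity. For a symmetric matrix $X$ let
$$
f(X)=\sup\{t:X-t\,{\rm Id}\in\Gamma_k\}.
$$
This function is Lipschitz, monotone and positively homogeneous. For $0<\Lambda<\infty$ let $\bar\cA_\Lambda$ be the set of $\Lambda$-Lipschitz elements of $\bar\cA$, and let $\bar\cA_\infty=\bar\cA$.

\begin{lemma}\label{visc}
There is $K_0$, independent of $\Lambda\le\infty$, with the following property. Let $u$ minimize $E/V^{\beta/n}$ on $\bar\cA_\Lambda$, with $V(u)=1$. If a smooth $\psi$ touches $u$ from below at a point where $|d\psi|<\Lambda$, then at that point
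$$
f(A[\psi])\le K:=K_0(1+|d\psi|^2+e^{-2\psi}).
$$
\end{lemma}

\pf Suppose not. We make the contact strict and then add a small constant to $\psi$. On a small ball we then have $f(A[\psi])>K$, $|d\psi|<\Lambda$ and $\psi-u<1$. Also $\psi>u$ at the centre and $\psi<u$ on the boundary. So $u'=\max(u,\psi)$ lies in $\bar\cA_\Lambda$. The minimum value is bounded independently of $\Lambda$. Minimality therefore gives
\begin{equation}\label{up}
E(u)-E(u')\le C(1-V(u'))\le C\int(\psi-u)_+e^{-2ku}\,d\mu .
\end{equation}

For a lower bound, replace $u$ for the moment by a close smooth approximation in $\cA$. Let $u_t$ be as in (\ref{max}), and write $A_t=A[u_t]$. By (\ref{conv}),
$$
2A_{1/2}-A_t\in\bar\Gamma_k\quad(0\le t\le1),\qquad A_t-\tfrac12A_{1/2}\in\bar\Gamma_k\quad(\tfrac14\le t\le\tfrac34).
$$
By Lemma~\ref{alg}(d), $f(A_{1/2})\ge\kappa:=K/2+c|du-d\psi|^2$. Since $(1+|du_t|)^2\le C\kappa$, Lemma~\ref{alg}(c) gives $\cR[u_t]\le C\sigma_k(A_{1/2})/\kappa$. So for $K_0$ large, (I2) yields
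$$
\int_0^1I(g_{u_t})\,e^{-nu_t}dt\ge c\,\sigma_k(A_{1/2})\,e^{-\beta u}\ge cK^ke^{-\beta u}\qquad\text{on }\{\psi>u\}.
$$
We insert this in (\ref{max}) and pass to the limit in the approximation. The result is $E(u)-E(u')\ge c\int(\psi-u)_+K^k\,d\mu$, which contradicts (\ref{up}) for large $K_0$. \epf

Although $f$ is degenerate, the method of Ishii and Lions [IL90] applies to it.

\begin{lemma}\label{holder}
Given $B$, there are $\alpha,\epsilon,L>0$ with the following property. Let the unit ball $B_1\subset\R^n$ carry a metric that is $\epsilon$-close to the flat one in $C^1$. Let $w:\bar B_1\to[-3,0)$ be continuous, with $\log|w|$ $\Lambda$-Lipschitz for some $0<\Lambda\le\infty$. Suppose that at the point of contact

(i) $f(\nabla^2\phi)\ge-B$ whenever $\phi$ touches $w$ from above;

(ii) $f(\nabla^2\phi)\le B(1+|d\phi|^2/|w|)$ whenever $\phi$ touches $w$ from below and $|d\phi|<\Lambda|w|$.

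\noindent Then $|w(x)-w(y)|\le L|x-y|^\alpha$ on $B_{1/2}$.
\end{lemma}

\pf We claim that for each $C_1$ there is $c_1>0$ with the following property. If $|X|,|X'|\le C_1$, $X\le X'$, $f(X)\ge-c_1$, and a unit vector $e$ has $X(e,e)\le-\frac14$ and $X'(e,e)\ge\frac14$, then $f(X')\ge c_1$.

Otherwise, by compactness, there is such a pair in $\partial\Gamma_k$. Then $\sigma_k$ vanishes on the segment from $X$ to $X'$. So the nonnegative matrix $T_{k-1}(X)$ is orthogonal to $X'-X$, and is singular. Thus deleting a suitable eigenvalue of $X$ leaves a vector with $\sigma_{k-1}=\sigma_k=0$. Such a vector has at most $k-2$ nonzero entries. Hence $X$ has rank less than $k$, and $X\in\bar\Gamma_k$ forces $X\ge0$. This contradiction proves the claim.

Let $z\in B_{1/2}$ and $\alpha<1/4$. Suppose that
$$
w(x)-w(y)-L|x-y|^\alpha-48|x-z|^2
$$
has a positive maximum. For large $L$ it is attained at interior points $x\ne y$. Put $d=|x-y|$, $e=(x-y)/d$, $\kappa=\alpha Ld^{\alpha-2}$ and $p=\kappa d\,e$. Then
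$$
Ld^\alpha\le|w(y)|-|w(x)|\le\min(1,2\Lambda d)\,|w(y)| .
$$
So (ii) applies to the gradient $p$ at $y$, and $|p|^2/|w(y)|\le\alpha\kappa$.

The Hessian of $L|\cdot|^\alpha$ at $x-y$ is $\kappa H$, where $H={\rm Id}-(2-\alpha)e\otimes e$. We apply the Crandall--Ishii lemma [CIL92, Theorem 3.2] with parameter $1/(8\kappa)$. It gives a limiting superjet at $x$ with Hessian $\kappa X+96\,{\rm Id}$, and a limiting subjet $(p,\kappa X')$ at $y$. Here $|X|,|X'|\le C(n)$ and
$$
X\le X',\qquad X\le H+\tfrac14H^2,\qquad -X'\le H+\tfrac14H^2 .
$$
In particular $X(e,e)\le-\frac14$ and $X'(e,e)\ge\frac14$. By (i) and (ii),
$$
f(X)\ge-C\epsilon-C(1+B)/\kappa,\qquad f(X')\le C\epsilon+B/\kappa+2B\alpha .
$$
This contradicts the claim if $\alpha$ and $\epsilon$ are small and $L$ is large. So the maximum is not positive, and we take $x=z$. \epf

We now finish the proof of Theorem~\ref{crit}.

\bigskip\noindent{\bf Proof of (b).} For finite $\Lambda$, the Arzel\`a--Ascoli theorem and the continuity of $E$ give a minimizer $u_\Lambda$ of $E/V^{\beta/n}$ on $\bar\cA_\Lambda$, of volume one. As $\Lambda\to\infty$ we have $E(u_\Lambda)\to Y$. Applying Lemma~\ref{compact} to smooth approximations, we find a sequence $\Lambda\to\infty$ along which $e^{-nu_\Lambda}$ converges in $L^1$.

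Fix $\theta>0$ so small that $Q(\xi)-\theta\,\xi\otimes\xi\in\bar\Gamma_k$ for all $\xi$. Write $u=u_\Lambda$ and $m=\min u$, and put $w=-e^{-\theta(u-m)}$. For smooth functions this substitution gives
$$
\nabla^2w=\theta|w|\big(A[u]-P_{g_0}+Q(du)-\theta\,du\otimes du\big).
$$
By admissibility and Lemma~\ref{visc}, we therefore have
\begin{equation}\label{two}
-C\le f(\nabla^2w)\le C\big(1+e^{-2m}+|dw|^2/|w|\big)
\end{equation}
in the sense of Lemma~\ref{holder}, with $\theta\Lambda$ in place of $\Lambda$.

We apply that lemma on balls of radius $r=\min(r_0,e^m)$, where $r_0$ is small and fixed. If $r=e^m$, it shows that $u\le m+1$ on a ball of radius $cr$. This ball has volume at least $c'>0$ for $g_u$. Since the volume densities converge in $L^1$, it follows that $m$ is bounded below. By the weak Harnack inequality, $u$ is then bounded above. So the $u_\Lambda$ are uniformly H\"older continuous. A subsequence converges uniformly to a minimizer $u\in\bar\cA$.

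\bigskip\noindent{\bf Proof of (c).} The function $w$ associated with $u$ satisfies (\ref{two}) with $\Lambda=\infty$. On $\bar\Gamma_k$ we have $|X|\le\tr X$. So the smooth approximations of $w$ have Hessians bounded in $L^1$, and $\nabla^2w$ is a measure. Hence for almost every $x$ there is a quadratic polynomial $q$, in normal coordinates at $x$, such that the mean of $|w-q|$ on $B_r(x)$ is $o(r^2)$ [EG92, Chapter 6].

Let $M_r=r^2+\sup_{B_r(x)}|w-q|$. After rescaling $B_r(x)$ to unit size, the function $(w-q)/M_r-2$ satisfies the hypotheses of Lemma~\ref{holder}, with $B$ independent of $r$. It tends to $-2$ in $L^1$, and therefore uniformly on the half ball. Thus $\sup_{B_{r/2}}|w-q|=o(M_r)$. Iteration gives $\sup_{B_r}|w-q|=o(r^2)$. So $u$ has a second order Taylor polynomial $p$ at $x$. Since $u$ is a uniform limit of admissible functions, $A[p](x)\in\bar\Gamma_k$.

Let $u_j\in\cA$ tend uniformly to $u$, and let $\tau$ be a weak limit of the measures $N_1[u_j]\,dv_{g_0}$. For almost every $x$ we also have $\tau(\bar B_r(x))=O(r^n)$. Fix such a point, and assume that $A[p](x)\in\Gamma_k$.

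Let $\chi$ equal $1$ on $B_{1/2}$ and $-1$ near $\partial B_1$. On $B_r(x)$ put $\psi=p+\epsilon_rr^2\chi(\cdot/r)$. We let $\epsilon_r\to0$ so slowly that $\psi>u$ on $\bar B_{r/2}$ and $\psi<u$ on $\partial B_r$. For small $r$ the function $\psi$ is admissible. Let $u'=\max(u,\psi)$. Applying (\ref{max}) and (\ref{dom}) to $u_j$ and letting $j\to\infty$, we get
$$
|E(u')-E(u)|+|V(u')-V(u)|=o(r^{n+2}).
$$
The function $u'$ is smooth and admissible on $B_{r/2}$. So for $\phi\in C_c^\infty(B_{1/2})$ and small $|t|$, independent of $r$, the function $u'+tr^2\phi(\cdot/r)$ lies in $\bar\cA$. By (I1), the value of $E-YV^{\beta/n}$ at this function is
$$
r^{n+2}\Big(-\beta t\,e^{-nu(x)}\big(I(g_p)(x)-Y\big)\int\phi+O(t^2)+o(1)\Big).
$$
This value is nonnegative. Letting $r\to0$, and then $t\to0$ from either side, we obtain $I(g_p)(x)=Y$. \epf

\section{Computation of $\cF_k$ near the sphere for $n\ge2k+4$}

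In this section we prove Theorem~\ref{main}. We first check that Theorem~\ref{crit} applies.

\begin{lemma}\label{vext}
The invariant $v_k$ is a variational extension of $\sigma_k$.
\end{lemma}

\pf Property (I1) is the theorem of [CF08]. For (I2) we use two results of Graham [G09]. First, $v_k-\sigma_k$ is a linear combination of complete contractions of
$$
P^{\otimes l}\otimes\Omega^{(j_1)}\otimes\dots\otimes\Omega^{(j_m)},\qquad m\ge1,\quad l+\sum_i(j_i+1)=k,
$$
where the $\Omega^{(j)}$ are the extended obstruction tensors. Second, $e^{-2ju}\Omega^{(j)}(g_u)$ is a polynomial in $du$ whose coefficients are curvature tensors of $g_0$. By homogeneity its degree is at most $2j$.

So $J=e^{-2ku}v_k(g_u)$ is a polynomial in $du$ and $A[u]$. The part of $J-s_k$ of degree $l$ in $A[u]$ has coefficients bounded by $C(1+|du|)^{2(k-1-l)}$, and only $l<k$ occurs.

By (I1), the linearization $a^{ij}\nabla_i\nabla_j+b^i\nabla_i+c$ of $e^{-\beta u}J$ is formally self-adjoint. Hence $\nabla_ja^{ij}=b^i$ contains no third derivatives of $u$. Taking $\nabla^3u=\xi\otimes\xi\otimes\xi$, we see that $J$ is affine in $A$ along every direction $\xi\otimes\xi$. Such a function is a linear combination of minors [AD80, BCO81]. Now Lemma~\ref{alg}(a) gives (I2). \epf

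Let $g_S$ be the unit round metric, and let $D=\nabla^*\nabla+2$ act on its symmetric $2$-tensors. For the total $Q$-curvature, which is the case $n=2k$, the sign in the next lemma was found by M{\o}ller and {\O}rsted [MO09]; see also [Ma13].

\begin{lemma}\label{second}
There is a polynomial $p$ of degree $k$ with nonnegative coefficients such that, for every trace-free and divergence-free $h$ on $S^n$,
$$
\int_{S^n}v_k(g_Se^{th})\,dv_{g_S}=c_k\omega_n-t^2\int_{S^n}\langle p(D)h,h\rangle\,dv_{g_S}+O(t^3).
$$
In particular, the coefficient of $-t^2$ is at least $c\|h\|^2_{H^k}$.
\end{lemma}

\pf In the variable $\rho=-r^2/2$ the volume ratio is $v=\sum v_j\rho^j$. To the order that we need, the Einstein equations imply
$$
\partial_\rho^2\log v=-\tfrac14\tr(g_\rho^{-1}\partial_\rho g_\rho)^2 ;
$$
see [FG12, Chapter 3]. Put
$$
s=\frac{\rho}{2+\rho},\qquad g_\rho=\Big(1+\frac\rho2\Big)^2G_s,\qquad v=\Big(1+\frac\rho2\Big)^n\tilde v .
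$$
The equation keeps its form, and $v_1=\sigma_1$ gives the initial slope:
\begin{equation}\label{ric}
\partial_s^2\log\tilde v=-\tfrac14\tr(G_s^{-1}\partial_sG_s)^2,\qquad \partial_s\log\tilde v\,|_{s=0}=\frac{R-n(n-1)}{n-1}.
\end{equation}
With $1-2s=\coth\tau$, the Poincar\'e metric is $d\tau^2+\sinh^2\tau\,G_s$. For the boundary metric $g_S$ we have $G_s=g_S$. For $g_Se^{th}$ we have $G_s=g_S+t\varphi(s)h+O(t^2)$, where $\varphi$ solves the linearized Einstein equation
$$
\varphi_{\tau\tau}+n\coth\tau\,\varphi_\tau=\frac{D\varphi}{\sinh^2\tau}.
$$
In the variable $s$ this is
$$
s(1-s)\varphi''-\Big(\frac n2-1\Big)(1-2s)\varphi'+D\varphi=0 .
$$
So $\varphi=\sum a_j(D)s^j$, with $a_0=1$ and
$$
(j+1)\Big(\frac n2-1-j\Big)a_{j+1}=\big(D+j(n-1-j)\big)a_j .
$$
For $j<n/2$, therefore, $a_j$ is a polynomial of degree $j$ with nonnegative coefficients.

The scalar curvature of $g_Se^{th}$ is $n(n-1)+O(t^2)$, and by [Be87, 4.60]
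$$
\int\big(R-n(n-1)\big)\,dv_{g_S}=-\frac{t^2}4\int\langle Dh,h\rangle\,dv_{g_S}+O(t^3).
$$
Thus $\log\tilde v=O(t^2)$, and (\ref{ric}) gives
$$
\int\tilde v\,dv_{g_S}=\omega_n-t^2\sum_{j\ge1}s^j\int\langle p_j(D)h,h\rangle\,dv_{g_S}+O(t^3),
$$
where
$$
p_1=\frac D{4(n-1)},\qquad p_j=\frac1{4j(j-1)}\sum_{i=1}^{j-1}i(j-i)\,a_ia_{j-i}\quad(j\ge2).
$$
The coefficient of $\rho^k$ in $(1+\rho/2)^ns^j$ is $2^{-k}\binom{n-j}{k-j}$. So the lemma holds with $p=2^{-k}\sum_{j=1}^k\binom{n-j}{k-j}p_j$. \epf

Aubin's test metrics are not admissible. We correct them by a slowly opening neck, in the manner of [GLW05] and [GeW06].

\begin{lemma}\label{aubin}
If $n\ge2k+4$ and $W\not\equiv0$, then $\inf_\cA\cF_k<S$.
\end{lemma}

\pf Let $W(x_0)\ne0$. Take conformal normal coordinates at $x_0$ [LP87, Gu93]. These are normal coordinates for a metric $g_1=e^{-2u_1}g_0$, with $u_1=O(r^2)$ and $r=|x|$, in which $g_1=e^h$ and
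$$
\tr h=0,\qquad h(x)x=0,\qquad h=H+O(r^3),\qquad H_{ij}=-\tfrac13W_{iajb}(x_0)x^ax^b .
$$
Let $u$ be radial, with $ru'=2-\delta$ and $0\le\delta\le2$. Put $\dot\delta=r\delta'$, $q=\delta(2-\delta)/2$ and $a=\beta/k$. The Schouten tensor of $e^{-2u}g_1$ is
$$
r^{-2}\big(q(g_1-2dr^2)-\dot\delta\,dr^2\big)+O(1).
$$
The tensor in parentheses has $\sigma_k=\binom{n-1}{k-1}q^{k-1}(aq-\dot\delta)$. The metric is admissible wherever
\begin{equation}\label{adm}
\min(q,\,aq-\dot\delta)\ge C_1r^2 ,
\end{equation}
for a fixed constant $C_1$. Put $\alpha=\min(\beta,5)/k$, so that $\alpha\le a$ and $\alpha\le5/3$.

\medskip{\it The exterior metric.} Let $\chi$ be a radial cutoff equal to $1$ near $x_0$. For small $\theta>0$, Lemma~\ref{alg}(d) shows that $\theta\chi\log r$ is admissible on $M\setminus\{x_0\}$. At a small radius $r_*$ we add a cutoff of $u_1$. This changes the Schouten tensor by $O(1)$, which is negligible compared with $\theta/r_*^2$. Inside, the metric is $e^{-2u}g_1$ with $\delta=2-\theta$.

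Further inward we let $\delta$ decrease, as a fixed function of $r/r_*$ with
$$
0\le\dot\delta\le\Big(\alpha-\frac\alpha2\delta^{1/10}\Big)q
$$
and with equality on the right near $r=0$. The left side of (\ref{adm}) is then at least $c(r/r_*)^{11\alpha/10}\ge cr^2/r_*^2$. So (\ref{adm}) holds when $r_*$ is small. We obtain a fixed admissible metric $g_*$ on $M\setminus\{x_0\}$. Its function $\delta_*$ is comparable to $r^\alpha$ near $x_0$.

\medskip{\it The test metrics.} Fix small $r_0$ and $\epsilon$. For small $\lambda$ define $r_1$ by $r_1^{2+\alpha}=\epsilon\lambda^2$, so that $\lambda\ll r_1\ll\sqrt\lambda$. Let $\eta$ increase from $0$ to $1$ on $[1,2]$. For $r\le r_0$ put
$$
g_\lambda=e^{-2u}g_1,\qquad u=\log\frac{\lambda^2+r^2}{2\lambda}-b,\qquad b(r)=\int_0^r\eta(t/r_1)\,\delta_*(t)\,\frac{dt}t .
$$
Thus $\delta=\delta_\lambda+\eta\delta_*$, where $\delta_\lambda=2\lambda^2/(\lambda^2+r^2)$ and $\dot\delta_\lambda=-2q_\lambda$. For $r\le2r_1$ the term $\delta_\lambda$ dominates, and $q_\lambda\gg r^2$. For $2r_1\le r\le r_0$,
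$$
aq-\dot\delta=(a+2)q_\lambda+(aq_*-\dot\delta_*)-a\delta_\lambda\delta_*\ge aq_*-\dot\delta_* ,
$$
and likewise $q\ge q_*$. So $g_\lambda$ is admissible. On $r_0/2\le r\le r_0$ it differs from a constant multiple of $g_*$, of order $\lambda^2$, by a factor $1+O(\lambda^2)$. We cut off this factor and extend $g_\lambda$ by that multiple of $g_*$. Since $b\ge0$, we have $\Vol(g_\lambda)\ge\omega_n-C\lambda^n$.

\medskip{\it The energy.} Put $e_\lambda=\lambda^4\log(1/\lambda)$ if $\beta=4$, and $e_\lambda=\lambda^4$ if $\beta\ge5$. The region $r\ge r_0/4$ contributes $O(\lambda^\beta)=o(e_\lambda)$ to $\int v_k\,dv$. Up to this error we may replace $h$ by $\chi h$, where $\chi$ is now a radial cutoff equal to $1$ for $r\le r_0/4$ and supported in $r<r_0/2$. We then expand the integral over $r<r_0/2$ in powers of $h$.

The term of order zero is at most
$$
c_k\omega_n+C\int_{r_1}^{r_0}q^{k-1}(aq-\dot\delta)\Big(\frac\lambda r\Big)^\beta\frac{dr}r .
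$$
On this range $q+|\dot\delta|\le Cr^\alpha$. If $\beta\ge5$, the integral is therefore $O(\lambda^5\log(1/\lambda))$. If $\beta=4$, then $\alpha=a$ and $aq-\dot\delta\le C(\lambda^2r^{-2}+r^{11\alpha/10})$, so the integral is $O(\lambda^4)$. In both cases it is $o(e_\lambda)$.

The term of order one is the integral of $\chi h$ against a rotationally invariant tensor. It vanishes, because $\tr h=0$ and $h(x)x=0$.

For the remaining terms put $\hat r=\lambda+r$. The integrand is $(\lambda/\hat r)^\beta\hat r^{-n}$ times a uniformly smooth function of finitely many of the quantities $\hat r^j\partial^j(\chi h)$ and $\hat r^j\partial^jb$. These are $O(\hat r^2)$ and $O(\hat r^\alpha)$ respectively. We drop the terms of order at least three. In the quadratic term we replace $b$ by $0$ and $h$ by $H$. The total error is at most
$$
C\int_{r<r_0}\hat r^{\,4+\min(\alpha,1)}\Big(\frac\lambda{\hat r}\Big)^\beta\hat r^{-n}dx=o(e_\lambda).
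$$
What is left is the second variation at $g_S=4\lambda^2(\lambda^2+r^2)^{-2}dx^2$ in the direction of the endomorphism $\chi H$. This is trace-free and divergence-free for $g_S$, since $\partial_iH_{ij}=0$ and $H(x)x=0$. By Lemma~\ref{second},
$$
\int_Mv_k(g_\lambda)\,dv_{g_\lambda}\le c_k\omega_n-c\|\chi H\|^2_{H^k(S^n)}+o(e_\lambda).
$$
The hemisphere $r\le\lambda$ contributes $c\lambda^4$ to the squared norm. Near the point at infinity, $H$ is asymptotic to $\lambda^2$ times a nonzero tensor that is homogeneous of degree $-2$. It is cut off at a distance comparable to $\lambda$. If $\beta=4$, its derivatives of order $k$ have degree $-n/2$, and they contribute $c\lambda^4\log(1/\lambda)$. Hence $\|\chi H\|^2_{H^k}\ge c\,e_\lambda$, and $\cF_k(g_\lambda)<S$ for small $\lambda$. \epf

\noindent{\bf Proof of Theorem~\ref{main}.} If $W\not\equiv0$, the theorem follows from Lemma~\ref{vext}, Lemma~\ref{aubin} and Theorem~\ref{crit}. If $W\equiv0$, then $v_k=\sigma_k=\sigma_k^\sharp$, and the statement is a case of Theorem~\ref{sigma}. \epf

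\section{Variational property of the total $\sigma_k$-curvature}

In this section we prove Theorem~\ref{sigma}.

\begin{lemma}\label{sharp}
The invariant $\sigma_k^\sharp$ is a variational extension of $\sigma_k$.
\end{lemma}

\pf We have $\int\sigma_k^\sharp\,dv=\int\sigma_k\,dv$, and (I1) follows from (\ref{lin}). For (I2), put $l=k-1$ and recall that
$$
(T_l)^i_j=\frac1{l!}\,\delta^{i\,i_1\dots i_l}_{j\,j_1\dots j_l}P_{i_1}^{j_1}\cdots P_{i_l}^{j_l}.
$$
Let $\mathcal C$ be the Cotton tensor. By antisymmetry, $\nabla^j\nabla_i(T_l)^i_j$ is a linear combination of
$$
\delta^{i\,i_1\dots i_l}_{j\,j_1\dots j_l}\,\nabla^j\mathcal C_{ii_1}{}^{j_1}\,P_{i_2}^{j_2}\cdots P_{i_l}^{j_l}
\qquad\text{and}\qquad
\delta^{i\,i_1\dots i_l}_{j\,j_1\dots j_l}\,\mathcal C_{ii_1}{}^{j_1}\,\mathcal C^{jj_2}{}_{i_2}\,P_{i_3}^{j_3}\cdots P_{i_l}^{j_l}.
$$
We evaluate these at $g_u$ and remove the factor $e^{2ku}$. The Cotton tensor of $g_u$ is affine in $du$. So the second expression is $O(s_{k-3}(1+|du|)^2)$.

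In the first, $\nabla^j\mathcal C_{ii_1}{}^{j_1}$ is a multiple of $W_{ii_1}{}^{j_1m}A_m^j$ plus a quadratic polynomial in $du$. The indices $j,j_2,\dots,j_l$ are distinct. So in a basis diagonalizing $A[u]$, only products of eigenvalues with distinct indices occur. By Lemma~\ref{alg}(a), this expression is $O(s_{k-1}+s_{k-2}(1+|du|)^2)$. \epf

\noindent{\bf Proof of Theorem~\ref{sigma}.} On the round sphere the theorem follows from [GW04]. Otherwise, by Lemma~\ref{sharp} and Theorem~\ref{crit}, it suffices to show that $Y<S$. We compare with the Yamabe problem, following an idea of [STW07].

By the solution of that problem [LP87], there is $g_1\in[g_0]$ with $R_{g_1}=n(n-1)$ and $\Vol(g_1)<\omega_n$. There is also an admissible $g\in[g_0]$ with
$$
\sigma_k(g)\,dv_g=c_k\,dv_{g_1}.
$$
Indeed, this equation has the form $s_k=\psi e^{\beta u}$ with $\psi>0$. As $\beta>0$, its linearization is invertible and the maximum principle bounds $u$. The estimates of [GW03, Section 4] then allow the method of continuity.

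Write $g=e^{-2y}g_1$. At a maximum of $y$ we have $P_g\le P_{g_1}$. There, Maclaurin's inequality gives $c_ke^{ny}=\sigma_k(g)\le c_ke^{2ky}$. So $y\le0$ everywhere, and
$$
F_k(g)=c_k\Vol(g_1)\Vol(g)^{-\beta/n}\le c_k\Vol(g_1)^{2k/n}<S .
$$
\epf

\begin{remark}
{\rm For $2k<n<2k+4$, Theorem~\ref{crit} still gives a minimizer of $\cF_k$ whenever $Y<S$. In these three dimensions the exterior term $\lambda^{n-2k}$ in the proof of Lemma~\ref{aubin} is larger than the local term $\lambda^4$. We have not determined its sign; for $k=1$ this is the role of the positive mass theorem. It also remains to find the optimal regularity of the minimizers and to describe the free boundary in (\ref{fb}).}
\end{remark}

\end{document}
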